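\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Y}{\mathbb{Y}_{\alpha,T}}
\newcommand{\Mb}{\mathfrak{M}^b(\R^N)}
\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Fractional heat equations with absorption and\\[2mm]
measure data: a proof without approximate solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Chen, V\'eron and Wang on existence, uniqueness, monotonicity and stability for $\partial_tu+(-\Delta)^\alpha u+h(t,u)=0$, where $h$ is a subcritical absorption and the initial datum is a bounded measure. It rests on a pointwise bound for $h$ and on a Kato inequality read off from the resolvent identity. Neither $h$ nor the datum is approximated, and no regularity theory is used.

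For $h(t,u)=t^\beta u^p$, the same inequality and one family of barriers determine the limit of the solutions with data $k\delta_0$ as $k\to\infty$. This removes the logarithm from the known upper bound for the very singular solution.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\ge1$, $0<\alpha<1$, and $Q_T=(0,T)\times\R^N$ for $0<T\le\infty$. This paper concerns the problem
\begin{equation}\label{P}
\begin{aligned}
\partial_tu+(-\Delta)^\alpha u+h(t,u)&=0&&\text{in }Q_\infty,\\
u(0,\cdot)&=\nu&&\text{in }\R^N,
\end{aligned}
\end{equation}
where $\nu$ lies in the space $\Mb$ of bounded signed Radon measures. We abbreviate $(-\Delta)^\alpha$ to $A$, so that
$$
Au(x)=\lim_{\epsilon\to0^+}A_\epsilon u(x),\qquad
A_\epsilon u(x)=\int_{|z-x|>\epsilon}\frac{u(x)-u(z)}{|z-x|^{N+2\alpha}}\,dz .
$$

For the Laplacian and $h=u^p$, Brezis and Friedman \cite{BF} found that Dirac data are admissible exactly when $p<1+\frac2N$. The very singular solution was constructed by Brezis, Peletier and Terman \cite{BPT}, and Kamin and Peletier \cite{KP} obtained it by letting the mass tend to infinity. Marcus and V\'eron \cite{MV} treated general absorptions under an integral condition. The fractional problem was solved by Chen, V\'eron and Wang \cite{CVW}, whose notion of solution and hypotheses we keep.

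\begin{definition}\label{def}
A function $u$ is a weak solution of \eqref{P} if, for every $T>0$, both $u$ and $h(t,u)$ are in $L^1(Q_T)$ and
\begin{equation}\label{weak}
\int_{Q_T}\big(u(-\partial_t\xi+A\xi)+h(t,u)\xi\big)\,dxdt
=\int_{\R^N}\xi(0,\cdot)\,d\nu-\int_{\R^N}\xi(T,\cdot)u(T,\cdot)\,dx
\end{equation}
for all $\xi\in\Y$. Here $\Y$ consists of the functions $\xi$ on $[0,T]\times\R^N$, continuous as the pairing with $\nu$ requires, such that
\begin{itemize}
\item[(i)] $\xi\in L^1(Q_T)$ and $\xi,\ \partial_t\xi,\ A\xi\in L^\infty(Q_T)$;
\item[(ii)] for each $t\in(0,T)$, $\|A_\epsilon\xi(t,\cdot)\|_{L^\infty}$ stays bounded as $\epsilon\to0$.
\end{itemize}
\end{definition}

The assumption on the absorption is the following.
\begin{itemize}
\item[$(H)$] (i) $h:(0,\infty)\times\R\to\R$ is continuous, $h(t,\cdot)$ is nondecreasing, and $h(t,0)=0$.

(ii) $|h(t,r)|\le t^\beta g(|r|)$, where $\beta>-1$ and $g:\R_+\to\R_+$ is continuous and nondecreasing, with
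$$\int_1^\infty g(s)s^{-1-p^*_\beta}\,ds<\infty,\qquad p^*_\beta=1+\frac{2\alpha(1+\beta)}N .$$
\end{itemize}
Let $\Gamma$ be the fundamental solution of $\partial_t+A$, and let $P_t$ be convolution with $\Gamma(t,\cdot)$. Writing $f(t)$ for $f(t,\cdot)$, we put
$$\HH[\nu](t)=P_t\nu,\qquad \cH[f](t)=\int_0^tP_{t-s}f(s)\,ds .$$
Our main purpose is to prove the next statement, which contains \cite[Theorem 1.1]{CVW}.

\begin{teo}\label{T1}
Suppose $(H)$ holds. For every $\nu\in\Mb$, problem \eqref{P} has exactly one weak solution $u_\nu$. It is continuous in $Q_\infty$, where it satisfies
\begin{equation}\label{bounds}
\HH[\nu]-\cH\big[h(\cdot,\HH[\nu_+])\big]\le u_\nu\le\HH[\nu]-\cH\big[h(\cdot,-\HH[\nu_-])\big].
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $(u_\nu-u_\mu)_+\le\HH[(\nu-\mu)_+]$ for all $\nu,\mu\in\Mb$. In particular $\nu\mapsto u_\nu$ preserves order, and $u_\nu\ge0$ if $\nu\ge0$.
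\item[(ii)] If $\nu_n,\nu\in\Mb$ and $\int\zeta\,d\nu_n\to\int\zeta\,d\nu$ for every continuous $\zeta$ vanishing at infinity, then $u_{\nu_n}\to u_\nu$ locally uniformly in $Q_\infty$.
\end{itemize}
\end{teo}

The proof in \cite{CVW} passes successively through Yosida approximations of $h$, bounded data, $L^1$ data and measures. It uses H\"older theory to justify Kato's inequality, interpolation spaces for compactness, and Marcinkiewicz estimates for equi-integrability. We know of no other proof of the full statement. Here we work directly with Duhamel's formula for the given $h$ and $\nu$. Existence comes from a fixed point in the unit ball of $L^\infty$, whose weak-$*$ compactness is automatic, and stability comes from an explicit inequality.

The ingredients have earlier sources. The bound in Lemma \ref{L1} adapts a device that Laister, Robinson, Sier\.z\k{e}ga and Vidal-L\'opez \cite[\S4.3]{LRSV}, following Sier\.z\k{e}ga, used for source terms and $L^1$ data. Deriving inequalities of Kato type from a positive resolvent is classical in potential theory and in the $L^1$ theory of Brezis and Strauss \cite{BS}. Truncation between barriers followed by a fixed point theorem goes back to Nagumo; see Montenegro and Ponce \cite{MP} and Marcus \cite{M} for measure data. Other approaches to semilinear equations through the potential operator are in \cite{GM,K,HN}.

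We then take $h(t,r)=t^\beta|r|^{p-1}r$ with $1<p<p^*_\beta$, and set
$$
u_k=u_{k\delta_0},\qquad u_\infty=\lim_{k\to\infty}u_k,\qquad q=\frac{1+\beta}{p-1},\qquad p^{**}_\beta=1+\frac{2\alpha(1+\beta)}{N+2\alpha}.
$$
A solution $u$ of
\begin{equation}\label{E}
\partial_tu+Au+t^\beta u^p=0\quad\text{in }Q_\infty
\end{equation}
is \emph{self-similar} if $u(t,x)=t^{-q}u(1,t^{-1/2\alpha}x)$. It is \emph{very singular} if, as $t\to0$, $u(t,x)\to0$ for $x\ne0$ and $u(t,0)/\Gamma(t,0)\to\infty$. The flat self-similar solution is $U_p(t)=q^{1/(p-1)}t^{-q}$.

\begin{teo}\label{T2}
If $p^{**}_\beta<p<p^*_\beta$, then $u_\infty$ is a classical, self-similar, very singular solution of \eqref{E}, and for some $c>1$,
$$c^{-1}(1+|x|)^{-N-2\alpha}\le u_\infty(1,x)\le c\,(1+|x|)^{-N-2\alpha}\qquad\text{in }\R^N.$$
\end{teo}

\begin{teo}\label{T3}
If $1<p\le p^{**}_\beta$, then $u_\infty=U_p$.
\end{teo}

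Theorem \ref{T2} is in \cite{CVW} with an extra factor $\ln(2+|x|)$ in the upper bound. Theorem \ref{T3} is due to \cite{CVW} for $p<p^{**}_\beta$ and to Chen and V\'eron \cite{CV} for $p=p^{**}_\beta$. Hughes \cite{H} gave a probabilistic proof when $\beta=0$.

Sections 2 and 3 contain the whole proof of Theorem \ref{T1}. Section 4 constructs $u_\infty$, and Section 5 proves Theorems \ref{T2} and \ref{T3}.

\section{Linear estimates}

Put $\theta=N/2\alpha$. We use the standard facts that $P_tP_s=P_{t+s}$, that $P_t1=1$, and that $\Gamma$ is smooth and even in $x$, with (see \cite{BG})
\begin{equation}\label{ker}
\Gamma(t,x)=t^{-\theta}\Gamma(1,t^{-1/2\alpha}x),\qquad c_0^{-1}\le(1+|x|)^{N+2\alpha}\,\Gamma(1,x)\le c_0 .
\end{equation}
In particular $P_t|\nu|\le c_0\|\nu\|t^{-\theta}$, where $\|\nu\|$ is the total variation.

\subsection{The subcritical bound}

In the range of values that a solution can take, $h$ grows at most linearly, with a coefficient integrable in time.

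\begin{lemma}\label{L1}
Assume $(H)$ and let $M>0$. There is a positive function $a$, with $\omega(t):=\int_0^ta(s)\,ds<\infty$ for all $t>0$, such that
$$|h(t,r)|\le a(t)(1+|r|)\qquad\text{whenever }|r|\le Mt^{-\theta}.$$
\end{lemma}

\begin{proof}
Since $g$ is nondecreasing, $g(r)\le2r\int_r^{2r}g(s)s^{-2}ds$. Using this for $r\ge1$, we may take
$$a(t)=t^\beta\big(1+g(1)+2b(t)\big),\qquad b(t)=\int_{\{1<s<2Mt^{-\theta}\}}g(s)s^{-2}\,ds .$$
By Tonelli's theorem,
\[
\int_0^\infty t^\beta b(t)\,dt=\frac{(2M)^{(1+\beta)/\theta}}{1+\beta}\int_1^\infty g(s)s^{-1-p^*_\beta}\,ds<\infty.\qedhere
\]
\end{proof}

Suppose $c_0\|\nu\|\le M$, and set $V=\HH[|\nu|]$ and $G=a(t)(1+V)$. The lemma and the identity $P_{t-s}(1+V(s))=1+V(t)$ give
\begin{equation}\label{G}
|h(t,r)|\le G(t,x)\ \text{ if }|r|\le V(t,x),\qquad\quad \cH[G]=\omega(t)(1+V).
\end{equation}

\subsection{The non-homogeneous problem}

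\begin{proposition}\label{Duh}
Let $\nu\in\Mb$, and let $f\in L^1(Q_T)$ for all $T>0$. A measurable function $u$ satisfies Definition \ref{def}, with $f$ in place of $h(t,u)$, if and only if for every $T>0$
\begin{equation}\label{duh}
u(T)+\cH[f](T)=P_T\nu\qquad\text{a.e. in }\R^N.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^N)$ and $\psi(t)=P_t\varphi$, so that $\partial_t\psi=-A\psi=-P_tA\varphi$. By Taylor's formula $A_\epsilon\varphi\to A\varphi$ in $L^1\cap L^\infty$, and the same holds for $\psi(t)$, since $A_\epsilon$ commutes with $P_t$. Thus $\xi(t)=\psi(T-t)$ belongs to $\Y$. With this choice, \eqref{weak} is \eqref{duh} tested against $\varphi$.

Conversely, let $\xi\in\Y$ and $\eta=-\partial_t\xi+A\xi$. The symmetry of $A_\epsilon$, condition (ii) and dominated convergence give $\int\xi(t)A\psi\,dx=\int\psi A\xi(t)\,dx$. Hence the Lipschitz function $t\mapsto\int\xi(t)\psi(t-s)\,dx$ has derivative $-\int\eta(t)\psi(t-s)\,dx$ a.e. on $(s,T)$. Integrating in $t$ and varying $\varphi$, we obtain
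\begin{equation}\label{back}
\xi(s)=P_{T-s}\xi(T)+\int_s^TP_{t-s}\eta(t)\,dt,\qquad0\le s<T.
\end{equation}
This holds at every $x$, both sides being continuous. Integrate \eqref{back} at $s=0$ against $\nu$, and subtract its integral against $f(s,x)\,dxds$. If \eqref{duh} holds, then $u\in L^1(Q_T)$, and Fubini's theorem turns the result into \eqref{weak}.
\end{proof}

Next comes Kato's inequality, in a pointwise form that needs no regularity.

\begin{proposition}\label{Kato}
Let $\mu$ be a bounded measure or a bounded function on $\R^N$. Let $w,f$ be measurable functions such that, a.e. in $Q_\infty$,
\begin{equation}\label{hyp}
\cH[|f|]<\infty\qquad\text{and}\qquad w+\cH[f]=\HH[\mu].
\end{equation}
If $f\ge0$ on $\{w\ge0\}$, then at every point where \eqref{hyp} holds,
\begin{equation}\label{K1}
w_++\cH[f\chi_{\{w>0\}}]\le\HH[\mu_+].
\end{equation}
If also $f\le0$ on $\{w\le0\}$, then at the same points,
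\begin{equation}\label{K2}
|w|+\cH[|f|]\le\HH[|\mu|].
\end{equation}
\end{proposition}

\begin{proof}
For $\lambda>0$ let $\cH^\lambda[f](t)=\int_0^te^{-\lambda(t-s)}P_{t-s}f(s)\,ds$. The semigroup law and Fubini's theorem give the resolvent identities
$$
\lambda\cH^\lambda\cH=\lambda\cH\cH^\lambda=\cH-\cH^\lambda,\qquad
\lambda\cH^\lambda\big[\HH[\mu]\big]=\lambda\cH\big[e^{-\lambda t}\HH[\mu]\big]=(1-e^{-\lambda t})\HH[\mu].
$$
Where \eqref{hyp} holds, all integrals below converge absolutely, because $\cH[|w|]\le t\,\HH[|\mu|]+t\,\cH[|f|]$.

Applying $I-\lambda\cH^\lambda$ to the equation in \eqref{hyp} gives $w=e^{-\lambda t}\HH[\mu]+\cH^\lambda[\lambda w-f]$. Therefore
$$w_+\le e^{-\lambda t}\HH[\mu_+]+\cH^\lambda[(\lambda w-f)_+].$$
Now apply the positive operator $I+\lambda\cH$ and rearrange:
$$w_++\cH\big[\lambda w_+-(\lambda w-f)_+\big]\le\HH[\mu_+].$$
The function in brackets is bounded in modulus by $|f|$, and it tends to $f\chi_{\{w>0\}}$ as $\lambda\to\infty$. Dominated convergence yields \eqref{K1}. Adding \eqref{K1} for $(-w,-f,-\mu)$ yields \eqref{K2}.
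\end{proof}

\section{Proof of Theorem \ref{T1}}

\noindent\emph{Existence.} Fix $M>c_0\|\nu\|$ and take $V,G$ as in \eqref{G}. The closed unit ball $K$ of $L^\infty(Q_\infty)$ is convex, and in the weak-$*$ topology it is compact and metrizable. For $\phi\in K$ define
$$
u^\phi=\HH[\nu]-\cH[G\phi],\qquad \bar u^\phi=\max\{-V,\min\{u^\phi,V\}\},\qquad \Phi(\phi)=\frac{h(\cdot,\bar u^\phi)}{G}.
$$
By \eqref{G}, $\Phi$ maps $K$ into $K$. Also by \eqref{G}, for each $(t,x)$ the function $(s,y)\mapsto\Gamma(t-s,x-y)G(s,y)$ is integrable on $Q_t$. So if $\phi_n\to\phi$ weakly-$*$, then $u^{\phi_n}\to u^\phi$ at every point. It follows that $\Phi(\phi_n)\to\Phi(\phi)$ pointwise and boundedly, hence weakly-$*$.

By the Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact convex set in a Hausdorff locally convex space has a fixed point. Let $\phi=\Phi(\phi)$, $u=u^\phi$ and $f=h(\cdot,\bar u^\phi)$. Then $u+\cH[f]=\HH[\nu]$ everywhere. Moreover $f\ge0$ where $u\ge0$, and $f\le0$ where $u\le0$. Thus \eqref{K2} gives
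$$|u|+\cH[|f|]\le V\qquad\text{in }Q_\infty .$$
The truncation is therefore inactive, and $f=h(\cdot,u)$. Integrating the same inequality over $\R^N$ at time $T$ gives $\|f\|_{L^1(Q_T)}\le\|\nu\|$. By Proposition \ref{Duh}, $u_\nu:=u$ is a weak solution.

We record two consequences of the integral equation. By \eqref{G} and by the semigroup law, respectively,
\begin{gather}
|u_\nu(s)-P_s\nu|\le\omega(s)(1+P_s|\nu|),\qquad s>0,\label{near}\\
u_\nu(t)+\int_s^tP_{t-\tau}h(\tau,u_\nu(\tau))\,d\tau=P_{t-s}u_\nu(s),\qquad t>s>0.\label{restart}
\end{gather}
Since $|f|\le t^\beta g(Mt^{-\theta})$, \eqref{restart} shows that for $|t-t_0|<\delta<t_0/2$, $u_\nu$ is within $O(\delta)$ of the continuous function $P_{t-t_0+\delta}u_\nu(t_0-\delta)$. Hence $u_\nu$ is continuous.

\medskip
\noindent\emph{Uniqueness, (i) and \eqref{bounds}.} Let $u,v$ be any weak solutions with data $\nu,\mu$. By Proposition \ref{Duh}, the functions $w=u-v$ and $f=h(\cdot,u)-h(\cdot,v)$ satisfy \eqref{hyp} with datum $\nu-\mu$. As $h(t,\cdot)$ is nondecreasing, both sign conditions of Proposition \ref{Kato} hold. Hence
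$$(u-v)_+\le\HH[(\nu-\mu)_+]$$
a.e., and everywhere for the solutions constructed above. This proves uniqueness and (i). Comparison with the zero solution gives $-\HH[\nu_-]\le u_\nu\le\HH[\nu_+]$. Inserting these bounds in $u_\nu=\HH[\nu]-\cH[h(\cdot,u_\nu)]$ gives \eqref{bounds}.

\medskip
\noindent\emph{Stability.} By the Banach--Steinhaus theorem, one $M$, and so one $\omega$, serves for $\nu$ and all $\nu_n$. By \eqref{restart} we may apply \eqref{K2} to $u_{\nu_n}-u_\nu$ with initial time $s>0$. Together with \eqref{near}, this gives for $t>s$
$$
|u_{\nu_n}(t)-u_\nu(t)|\le P_{t-s}|u_{\nu_n}(s)-u_\nu(s)|
\le P_{t-s}|P_s(\nu_n-\nu)|+2\omega(s)(1+Mt^{-\theta}).
$$
Fix a compact set $S\subset Q_\infty$, and let $s$ be so small that $S\subset(s,\infty)\times\R^N$. As $n\to\infty$, $P_s(\nu_n-\nu)\to0$ pointwise and boundedly. By \eqref{ker}, $\Gamma(t-s,x-y)\le c(1+|y|)^{-N-2\alpha}$ for $(t,x)\in S$. So the first term on the right tends to $0$ uniformly on $S$, by dominated convergence. The second does not depend on $n$ and tends to $0$ uniformly on $S$ as $s\to0$. This proves (ii). \hfill$\Box$

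\section{Dirac mass as initial data}

From now on $h(t,r)=t^\beta|r|^{p-1}r$ and $1<p<p^*_\beta$. The latter condition means $q>\theta$, while $p>p^{**}_\beta$ means $q<\theta+1$.

Let $s>0$, and let $z\ge0$ and $F$ be bounded on every strip $[s,T]\times\R^N$, with
\begin{equation}\label{int}
z(t)+\int_s^tP_{t-\tau}\big(\tau^\beta z^p(\tau)-F(\tau)\big)\,d\tau=P_{t-s}z(s),\qquad t>s.
\end{equation}
We call $z$ a subsolution from time $s$ if $F\le0$, and a supersolution if $F\ge0$. We call it an integral solution of \eqref{E} if \eqref{int} holds with $F=0$ for all $s>0$, as it does for $u_k$ and $U_p$. For a subsolution $z_1$ and a supersolution $z_2$, \eqref{K1} gives
\begin{equation}\label{comp}
(z_1-z_2)_+(t)\le P_{t-s}\big[(z_1-z_2)_+(s)\big].
\end{equation}

\begin{proposition}\label{lim}
The limit $u_\infty$ is a self-similar solution of \eqref{E}, both integral and classical. It lies below every positive self-similar integral solution, in particular below $U_p$. Its profile $v=u_\infty(1,\cdot)$ satisfies $v\ge c\,\Gamma(1,\cdot)$ for some $c>0$.
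\end{proposition}

\begin{proof}
Let $\tilde u$ be a positive self-similar integral solution. Since $u_k\le k\Gamma$, \eqref{comp} and a change of variables give
$$(u_k-\tilde u)_+(t)\le c_0(t-s)^{-\theta}\int_{\R^N}\big(k\Gamma(1,y)-s^{\theta-q}\tilde u(1,y)\big)_+dy .$$
The right side tends to $0$ as $s\to0$, so $u_k\le\tilde u$. In particular $u_k$ increases to a limit $u_\infty\le U_p$, which is an integral solution by monotone convergence.

By uniqueness, $\lambda^qu_k(\lambda t,\lambda^{1/2\alpha}x)=u_{k\lambda^{q-\theta}}(t,x)$ for $\lambda>0$, so $u_\infty$ is self-similar. From \eqref{bounds} and $\Gamma\le c_0t^{-\theta}$,
$$v\ge u_k(1)\ge k\,\Gamma(1,\cdot)\Big(1-(c_0k)^{p-1}\int_0^1\tau^{\beta-\theta(p-1)}d\tau\Big).$$
The integral is finite, so a small $k$ gives the lower bound.

Finally, recall the standard smoothing estimate: for $t\le1$, $0\le\sigma<1$ and noninteger $\sigma'>\sigma$, $P_t$ maps $C_b^\sigma$ (read as $L^\infty$ if $\sigma=0$) into $C_b^{\sigma'}$ with norm $O(t^{-(\sigma'-\sigma)/2\alpha})$. By \eqref{int} on $[\frac12,1]$ and self-similarity, $v\in C_b^\sigma$ then implies $v\in C_b^{\sigma'}$ for all such $\sigma'<\sigma+2\alpha$. Finitely many steps reach an exponent above $\max\{1,2\alpha\}$. So $\partial_tu_\infty$ and $Au_\infty$ are continuous, and \eqref{E} holds pointwise.
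\end{proof}

\section{Self-similar and very singular solutions}

With $\rho=(1+|y|^2)^{1/2}$, define
$$
W(y)=\big(1+\rho^{(N+2\alpha)(p-1)}\big)^{-\frac1{p-1}},\qquad
D=-\frac{y\cdot\nabla W}{2\alpha W},\qquad E=\frac{AW}{W}.
$$
Then $W$ is comparable to $\Gamma(1,\cdot)$, $|\nabla^2W|\le c\rho^{-2}W$, and
\begin{equation}\label{D}
D=(\theta+1)(1-W^{p-1})(1-\rho^{-2}).
\end{equation}
The next estimate is of a familiar kind; compare \cite[Lemma 2.1]{BV}.

\begin{lemma}\label{LE}
The function $E$ is bounded, and $\limsup_{|y|\to\infty}E(y)<0$.
\end{lemma}

\begin{proof}
As $E$ is continuous, we may assume $|y|\ge2$. Using Taylor's formula on $|z-y|\le|y|/2$, we get
$$AW(y)=O\big(|y|^{-2\alpha}W(y)\big)-\int_{|z-y|>|y|/2}\frac{W(z)\,dz}{|z-y|^{N+2\alpha}}.$$
The domain of the last integral contains the unit ball, and $W\in L^1$. So the integral is comparable to $|y|^{-N-2\alpha}$, that is, to $W(y)$.
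\end{proof}

For a constant $\lambda>0$ and a positive $C^1$ function $\ell$ on $[s,\infty)$, put
$$z(t,x)=\lambda t^{-q}W(y),\qquad y=(t\ell(t))^{-1/2\alpha}x .$$
Formula \eqref{back}, applied to $\xi(t)=z(T-t)$ on $[0,T-s]$, shows that $z$ satisfies \eqref{int} with $F=\partial_tz+Az+t^\beta z^p$. Direct differentiation gives
\begin{equation}\label{F}
\frac{tF}{z}=D-q+\lambda^{p-1}W^{p-1}+\frac{t\ell'D+E}{\ell}.
\end{equation}

\subsection{The case $p^{**}_\beta<p<p^*_\beta$}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $q<\theta+1$, \eqref{D} gives $D-q\ge\epsilon>0$ outside some ball. Take $\ell\equiv\|E\|_\infty/\epsilon$, so that \eqref{F} is nonnegative outside this ball. For large $\lambda$ it is nonnegative inside as well. Then $z$ is a supersolution from every $s>0$, and it is comparable to $t^{\theta-q}\Gamma$.

For each $k$ we thus have $u_k(s)\le k\Gamma(s)\le z(s)$ when $s$ is small. By \eqref{comp}, $u_k\le z$, and hence $u_\infty\le z$. Together with Proposition \ref{lim}, this shows that $u_\infty$ is comparable to $t^{\theta-q}\Gamma$. The stated bounds follow from \eqref{ker}. Since $-1<\theta-q<0$ and $\Gamma(t,x)\le c_0t|x|^{-N-2\alpha}$, the solution is very singular.
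\end{proof}

\subsection{The case $1<p\le p^{**}_\beta$}

\begin{proof}[Proof of Theorem \ref{T3}]
Now $q\ge\theta+1$. Take $\lambda\le1$ and $\ell(t)=\ell_0+\epsilon\ln(t/s)$. By \eqref{D} and \eqref{F},
$$\frac{tF}z\le-\theta W^{p-1}+\frac{\epsilon D+E}{\ell}.$$
By Lemma \ref{LE}, we can fix $\epsilon>0$ so that $\epsilon D+E\le0$ outside a ball. We then fix $\ell_0$ so large that $F\le0$ inside the ball too. By Proposition \ref{lim}, we can finally fix $\lambda$ so small that $\lambda W(\ell_0^{-1/2\alpha}\,\cdot)\le v$, that is, $z(s)\le u_\infty(s)$. None of these choices depends on $s$. For $s<1$, \eqref{comp} gives
$$v(x)\ge\lambda W\big((\ell_0+\epsilon\ln(1/s))^{-1/2\alpha}x\big).$$
Letting $s\to0$, we find $v\ge m:=\lambda W(0)>0$.

Now compare $u_\infty$ with the solution of $y'+t^\beta y^p=0$, $y(s)=ms^{-q}$:
$$u_\infty(t,x)\ge\Big(m^{1-p}s^{1+\beta}+\frac{t^{1+\beta}-s^{1+\beta}}q\Big)^{-\frac1{p-1}},\qquad t>s.$$
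The right side tends to $U_p(t)$ as $s\to0$. The reverse inequality is in Proposition \ref{lim}.
\end{proof}

\end{document}
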